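\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Cay}{\mathrm{Cay}}

\title[Weakly distance-regular digraphs on Johnson graphs]
{Weakly distance-regular digraphs whose underlying graphs are Johnson or
folded Johnson graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weakly distance-regular digraphs extend distance-regular graphs to the
directed setting. Zeng, Yang and Wang showed that exactly two commutative
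ones have a Johnson graph or a folded Johnson graph of diameter at least two
as their underlying graph. We give a short proof of their theorem, based on
the skew-symmetric part of the adjacency matrix and the eigenvalues of
Johnson graphs.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} $\Gamma$ consists of a finite vertex set $V(\Gamma)$ and a
set of \emph{arcs}, which are ordered pairs of distinct vertices. We write
$x\to y$ when $(x,y)$ is an arc, and speak of an \emph{undirected edge} when
both $x\to y$ and $y\to x$. Two vertices are adjacent in the
\emph{underlying graph} of $\Gamma$ when an arc joins them in at least one
direction. For $D\subseteq\mathbb{Z}_6\setminus\{0\}$, the digraph
$\Cay(\mathbb{Z}_6,D)$ has the arcs $g\to g+s$ with $g\in\mathbb{Z}_6$ and
$s\in D$.

A sequence $w_0\to w_1\to\cdots\to w_r$ is a \emph{path} of length $r$.
Assume that $\Gamma$ is \emph{strongly connected}, so that the least length
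$\partial(x,y)$ of a path from $x$ to $y$ is always defined. The pair
$\tilde\partial(x,y)=(\partial(x,y),\partial(y,x))$ is the \emph{two-way
distance}, and $\tilde\partial(\Gamma)$ is the set of its values. Put
$\Gamma_{i,j}=\{(x,y)\mid\tilde\partial(x,y)=(i,j)\}$. An arc in
$\Gamma_{1,q}$ has \emph{type} $(1,q)$.

Following Wang and Suzuki \cite{WS03}, we call $\Gamma$ \emph{weakly
distance-regular} when the nonempty relations $\Gamma_{i,j}$ form a
non-symmetric association scheme, and \emph{commutative} when this scheme is
commutative.

Wang and Suzuki asked which orientations of distance-regular graphs are
weakly distance-regular. In the commutative case, Yang, Zeng and Wang
\cite{YZW23} gave the answer for Hamming graphs, folded cubes and Doob
graphs; see \cite{LYW25} for related work on complete multipartite graphs.
The subject of this paper is the following theorem of Zeng, Yang and Wang
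\cite[Theorem 1.1]{ZYW24}.

\begin{thm}\label{main}
The underlying graph of a commutative weakly distance-regular digraph
$\Gamma$ is a Johnson graph or a folded Johnson graph of diameter at least
two if and only if $\Gamma\cong\Cay(\mathbb{Z}_6,\{1,2\})$ or
$\Gamma\cong\Cay(\mathbb{Z}_6,\{1,4\})$.
\end{thm}

The proof in \cite{ZYW24}, the only one known to us, is a long analysis of
the types of arcs in small configurations, and it refers to an external
classification for digraphs on at most $20$ vertices. We work instead with
the matrix $S=A-A^\top$, where $A$ is the adjacency matrix of $\Gamma$. Two
observations replace most of the case analysis. First, unless the underlying
graph is $J(4,2)$, every vertex has equal in-degree and out-degree inside
each maximal clique containing it. Hence all arcs have type $(1,1)$ or
$(1,2)$. Second, the entries of $S$ on a class of parallel edges then form an
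eigenvector of a smaller Johnson graph. Apart from basic facts on association
schemes, the only result we quote is the spectrum of the Johnson graphs.

\begin{remark}
In the arXiv version of \cite{ZYW24}, two vertices at distance two are taken
to have four common neighbours in all the graphs concerned. In the folded
Johnson graph $\bar J(8,4)$ they have eight. The proof below covers this
graph.
\end{remark}

We use no result of \cite{ZYW24}, but we keep much of its notation and the
order of its main reductions. For digraphs whose arcs all have type $(1,2)$,
the equality of degrees above is \cite[Lemma 5.3]{ZYW24}, and the parameters
computed in our Section 6 occur in \cite[Lemma 6.4]{ZYW24}. Parallel edges
also play a role in \cite[Appendix A]{ZYW24}. In Section 5 we reprove the
description of two-valued functions of degree one on a Johnson graph. It is
due to Meyerowitz \cite{M92}; see \cite{FI19} for its history and
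\cite[Theorem A.1]{F26} for a short proof of the kind we give.

Section 2 fixes the notation for association schemes and Johnson graphs.
Section 3 contains three lemmas on matrices supported on edges. In Section 4
we show that all arcs have type $(1,2)$ unless the underlying graph is
$J(4,2)$, and in Section 5 we deduce that the underlying graph is $J(n,2)$
for some $n$. In Section 6 we show that $n=4$ and determine the digraphs.

\section{Preliminaries}

This section collects the standard facts that we need. They can be found in
\cite{BI84,BCN89}.

\subsection{Association schemes}

An \emph{association scheme} on a finite set $V$ is a partition
$\{R_0,\dots,R_d\}$ of $V\times V$ with the following properties: $R_0$ is
the diagonal; the transpose of each $R_i$ is some $R_j$; and for
$(x,y)\in R_l$ the number $p^l_{i,j}$ of vertices $w$ with $(x,w)\in R_i$ and
$(w,y)\in R_j$ depends only on $i,j,l$. The scheme is \emph{non-symmetric} if
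some $R_i$ differs from its transpose, and \emph{commutative} if
$p^l_{i,j}=p^l_{j,i}$ for all $i,j,l$.

The real matrices that are constant on each $R_i$ form the
\emph{Bose--Mesner algebra}. It is closed under matrix multiplication,
transposition and the entrywise product $\circ$, and it is commutative when
the scheme is. Each of its matrices has all its row and column sums equal.
In particular, a skew-symmetric matrix in the algebra has zero row sums. Such
a matrix also vanishes on every symmetric relation.

\subsection{Johnson graphs and folded Johnson graphs}

The vertices of the \emph{Johnson graph} $J(n,e)$ are the $e$-subsets of an
$n$-set $X$, and $x,y$ are adjacent when $|x\cap y|=e-1$. By taking
complements we may assume $n\geq2e$. The diameter is then $e$.

\begin{thm}[{\cite[Theorem 9.1.2]{BCN89}}]\label{spectrum}
For $1\leq d\leq m/2$, the eigenvalues of $J(m,d)$ are
$\theta_j=(d-j)(m-d-j)-j$, with multiplicity $\binom mj-\binom m{j-1}$,
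where $0\leq j\leq d$.
\end{thm}

Note that $\theta_j-\theta_{j+1}=m-2j>0$ for $j<d$. If real numbers
$\tau(u)$, indexed by the $m$ points, have sum zero, then a direct count shows
that $g(x)=\sum_{u\in x}\tau(u)$ lies in the $\theta_1$-eigenspace and that
\begin{equation}\label{coef}
\sum_{x\ni u}g(x)=\binom{m-2}{d-1}\tau(u).
\end{equation}
These functions form a space of dimension $m-1$, so they make up the whole
$\theta_1$-eigenspace.

Now let $e\geq2$ and $f=n-e\geq e$. We write $Y+a$ for $Y\cup\{a\}$, and
$C(x,z)$ for the set of common neighbours of $x$ and $z$ in $J(n,e)$. The
neighbours of $x$ are the sets $x(a,b)=(x\setminus\{a\})+b$ with $a\in x$ and
$b\notin x$. Arrange them in an $e\times f$ grid, with $x(a,b)$ in row $a$
and column $b$. Rows and columns are both called \emph{lines}, and two
neighbours of $x$ are adjacent exactly when they lie on a line. A row
together with $x$ is a \emph{row clique}: it consists of the $f+1$ vertices
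containing a given $(e-1)$-set. A column together with $x$ is a \emph{column
clique}: it consists of the $e+1$ vertices contained in a given $(e+1)$-set.
Every edge lies in one clique of each kind.

A \emph{block} is a $2\times2$ subgrid. The blocks at $x$ are the sets
$C(x,z)$ with $z$ at distance two from $x$. For such a $z$, the set
$\{x,z\}\cup C(x,z)$ induces an \emph{octahedron} $J(4,2)$, in which
non-adjacent vertices are called \emph{opposite}. Four of its triangular
faces lie in distinct row cliques, and the other four lie in distinct column
cliques. Each edge of the octahedron is in one face of each kind, and any two
faces of the same kind share a vertex. Every triangle of $J(n,e)$ is a face
of some octahedron.

The \emph{folded Johnson graph} $\bar J(2e,e)$ has the vertices
$\bar x=\{x,X\setminus x\}$ with $|x|=e$, where $\bar x$ and $\bar y$ are
adjacent when $|x\cap y|\in\{1,e-1\}$. It has diameter at least two exactly
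when $e\geq4$. In that case $x\mapsto\bar x$ maps the grid at $x$
isomorphically onto the neighbourhood of $\bar x$. If $z$ is at distance two
from $x$, then $\bar z$ is at distance two from $\bar x$, and every neighbour
$y$ of $x$ satisfies $|y\cap z|\geq e-3$. So for $e\geq5$ the common
neighbours of $\bar x$ and $\bar z$ are given by the block $C(x,z)$. For
$e=4$ they are given by the two blocks $C(x,z)$ and $C(x,X\setminus z)$.
These are \emph{complementary}: they share no row and no column.

\section{General results}

From now on $\Gamma$ is a commutative weakly distance-regular digraph, and
its underlying graph $\Sigma$ is $J(n,e)$ with $n\geq2e\geq4$, or
$\bar J(n,e)$ with $n=2e\geq8$. In the first case we put $\bar x=x$.

Let $\cA$ be the Bose--Mesner algebra of $\Gamma$. Write $A_{i,j}$ for the
adjacency matrix of $\Gamma_{i,j}$ and $k_{i,j}$ for its row sum. Let $\cE$
be the space of matrices in $\cA$ that vanish outside the edges of $\Sigma$.
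It contains the adjacency matrices $A$ of $\Gamma$ and $M$ of $\Sigma$, as
well as
\[
S=A-A^\top .
\]
We have $S\neq0$, since the scheme is non-symmetric.

For $B\in\cE$ and adjacent vertices $x,y$ of $J(n,e)$, we abbreviate
$B(\bar x,\bar y)$ to $B(x,y)$. These numbers, with zeros elsewhere, form a
matrix $\hat B$ indexed by the vertices of $J(n,e)$. Thus $\hat M$ is the
adjacency matrix of $J(n,e)$, and $\hat B=B$ when $\Sigma$ is a Johnson
graph. The \emph{array of $B$ at $x$} is the $e\times f$ array of the numbers
$B(x,x(a,b))$. Its line sums are denoted by $\row^B_a(x)$ and $\col^B_b(x)$.
We call $B$ \emph{balanced} if all these line sums vanish, for every $x$.

\begin{lemma}\label{sharp}
For $B\in\cE$, let $B^\sharp=(BM)\circ M+2B$. Then $B^\sharp\in\cE$,
$(B^\top)^\sharp=(B^\sharp)^\top$, and
\[
B^\sharp(x,x(a,b))=\row^B_a(x)+\col^B_b(x).
\]
\end{lemma}
\begin{proof}
The first claim is clear, and the second follows from $BM=MB$. For the third,
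note that $C(x,x(a,b))$ consists of the other cells of row $a$ and
column $b$.
\end{proof}

\begin{lemma}\label{lift}
If $B\in\cE$ is skew-symmetric, or is symmetric and balanced, then $\hat B$
commutes with $\hat M$.
\end{lemma}
\begin{proof}
Let $B^\top=\varepsilon B$ and $N=\hat B\hat M$. We must show
$N(z,x)=\varepsilon N(x,z)$, and we know that $(BM)^\top=\varepsilon BM$.
Each array of $B$ has total sum zero, so $N$ has zero diagonal. It also
vanishes on pairs at distance greater than two. On the remaining pairs we
have $N(x,z)=(BM)(\bar x,\bar z)$, except when $\Sigma=\bar J(8,4)$ and $x,z$
are at distance two.

In this last case, let $\omega(x,z)$ be the total of the four line sums of
$B$ at $x$ over the lines meeting $C(x,z)$. The complementary block is
$C(x,X\setminus z)$, so
\[
N(x,z)+N(x,X\setminus z)=(BM)(\bar x,\bar z),\qquad
N(x,z)-N(x,X\setminus z)=\omega(x,z).
\]
It therefore suffices to show $\omega(z,x)=\varepsilon\omega(x,z)$. If $B$ is
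balanced, both sides vanish. Suppose that $B$ is skew-symmetric. Let
$P_1,P_2,P_3$ be the opposite pairs of the octahedron through $x$ and $z$,
and put $\omega_i=\omega(p,p')+\omega(p',p)$ for $P_i=\{p,p'\}$. By Lemma
\ref{sharp}, $\omega_i=\sum_{p\in P_i,\,q\in P_j}B^\sharp(p,q)$ for each
$j\neq i$. As $B^\sharp$ is skew-symmetric, $\omega_i=-\omega_j$ whenever
$i\neq j$. Hence all three numbers are zero. (This is the usual computation
behind the infinitesimal rigidity of the octahedron.)
\end{proof}

For distinct $a,b\in X$, the edges $\{Y+a,Y+b\}$ are said to be
\emph{parallel}. Here $Y$ runs over the $(e-1)$-subsets of
$X\setminus\{a,b\}$, that is, over the vertices of $J(n-2,e-1)$.

\begin{lemma}\label{parallel}
Let $B\in\cE$ be balanced, with $B^\top=\varepsilon B$ and
$\varepsilon=\pm1$. For distinct $a,b\in X$, the function
$\beta(Y)=B(Y+a,Y+b)$ on $J(n-2,e-1)$ satisfies
\[
\sum_{Y'\text{ adjacent to }Y}\beta(Y')
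=\bigl((e-2)(f-2)-2-\varepsilon\bigr)\beta(Y).
\]
\end{lemma}
\begin{proof}
Suppose that $t$ is an entry of an array with zero line sums. Then the rest
of its row sums to $-t$, the rest of its column sums to $-t$, and the entries
outside these two lines sum to $t$.

Let $x=Y+a$, $y=Y+b$ and $t=B(x,y)$. For $c\in Y$ and $d\notin x\cup y$, the
common neighbours of $x$ and $z=y(c,d)$ are
\[
y,\qquad p=x(a,d)=y(b,d),\qquad q=x(c,b)=y(c,a),\qquad w=x(c,d).
\]
Lemma \ref{lift} gives
\[
B(x,y)+B(x,p)+B(x,q)+B(x,w)=B(y,z)+B(p,z)+B(q,z)+B(w,z).
\]
Sum this over $c$ and $d$. The left side becomes
\[
\bigl((e-1)(f-1)-(e-1)-(f-1)+1\bigr)t=(e-2)(f-2)t.
\]
On the right, the terms $B(y,z)$ sum to $B(y,x)=\varepsilon t$. Since
$z=p(c,b)$, summing $B(p,z)$ over $c$ gives $-B(p,y)=-\varepsilon B(y,p)$,
and summing this over $d$ gives $\varepsilon B(y,x)=t$. Since $z=q(a,d)$, the
terms $B(q,z)$ likewise sum to $t$. Finally $B(w,z)=\beta(Y(c,d))$, and
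$Y(c,d)$ runs over the neighbours of $Y$.
\end{proof}

\section{The types of arcs}

As in \cite{ZYW24}, let $T=\{q+1\mid(1,q)\in\tilde\partial(\Gamma)\}$. The
goal of this section is the following result.

\begin{prop}\label{types}
Suppose $n>4$. Then:
\begin{enumerate}
\item\label{types1} $S$ is balanced;
\item\label{types2} $T=\{3\}$.
\end{enumerate}
\end{prop}

We prove the two parts in separate subsections.

\subsection{Proof of Proposition \ref{types} \ref{types1}}

Write $\row_a(x)$ and $\col_b(x)$ for the line sums of $S$. Since $S$ is
skew-symmetric,
\begin{equation}\label{total}
\sum_{a\in x}\row_a(x)=\sum_{b\notin x}\col_b(x)=0.
\end{equation}

\textbf{Case 1.} $e<f$.

Here $\Sigma=J(n,e)$. By Lemma \ref{sharp} and \eqref{total}, the entries of
$S^\sharp$ and $(S^\sharp)^\sharp$ at $(x,x(a,b))$ are $\row_a(x)+\col_b(x)$
and $f\,\row_a(x)+e\,\col_b(x)$. Hence $\cE$ contains a matrix $R$ with
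$R(x,x(a,b))=\row_a(x)$.

Let $K$ be a row clique, and put $\delta(x)=\sum_{w\in K}S(x,w)$ for
$x\in K$. Then $R(x,w)=\delta(x)$ for all distinct $x,w\in K$. Fix distinct
$x,y\in K$. By commutativity, there is a permutation $w\mapsto w'$ of
$C(x,y)$ with
\[
\tilde\partial(x,w')=\tilde\partial(w,y),\qquad
\tilde\partial(w',y)=\tilde\partial(x,w).
\]
The clique $K$ contains $f-1$ of the $e+f-2$ vertices of $C(x,y)$, which is
more than half. So $w,w'\in K$ for some $w$, and
\[
\delta(x)=R(x,w')=R(w,y)=\delta(w)=R(w,x)=R(y,w')=\delta(y).
\]
Thus $\delta$ is constant on $K$. Its sum over $K$ is zero, so $\delta=0$,
and all row sums vanish.

The skew-symmetry of $S^\sharp$ now says that the column sums given by a
column clique at any two of its vertices are negatives of each other. The
clique has at least three vertices, so these sums vanish as well.

\textbf{Case 2.} $e=f$, and so $e\geq3$.

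For $u\in X$, let $\chi_u$ be the indicator function of the $e$-sets
containing $u$, and let $h_u=\hat S\chi_u$. By \eqref{total},
\[
h_a(x)=-\row_a(x)\quad(a\in x),\qquad h_b(x)=\col_b(x)\quad(b\notin x).
\]
The function $\chi_u$ is a constant plus a $\theta_1$-eigenvector of
$J(n,e)$. Since $\hat S$ kills the constants and commutes with $\hat M$ by
Lemma \ref{lift}, we can write
\[
h_u(x)=\sum_{v\in x}\kappa_{vu},\qquad\text{where}\quad
\sum_{v\in X}\kappa_{vu}=0.
\]
By \eqref{coef}, $\chi_v^\top\hat S\chi_u=\binom{n-2}{e-1}\kappa_{vu}$, so
the matrix $\kappa$ is skew-symmetric. We must show that $\kappa=0$.

Let $B=S^\sharp\circ S^\sharp$ and $H(x)=\sum_{u\in X}h_u(x)^2$. Then $B$ is
a symmetric matrix in $\cE$, and its array at $x$ has the entries
$(h_b(x)-h_a(x))^2$. By \eqref{total}, this array has total sum $eH(x)$, and
\[
B^\sharp(x,x(a,b))=e\bigl(h_a(x)^2+h_b(x)^2\bigr)+H(x).
\]
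As $B$ has constant row sums, $H$ is constant. As $B^\sharp$ is symmetric,
$h_a^2+h_b^2$ takes the same value at $Y+a$ and at $Y+b$, for every
$(e-1)$-set $Y\subseteq X\setminus\{a,b\}$. Expanding this equality gives
$\kappa_{ab}\sum_{v\in Y}(\kappa_{va}+\kappa_{vb})=0$. Since $Y$ is arbitrary,
\begin{equation}\label{triangle}
\kappa_{ab}\neq0\quad\Longrightarrow\quad
\kappa_{va}=-\kappa_{vb}\ \text{ for all }v\notin\{a,b\}.
\end{equation}

Suppose $\kappa_{ab}\neq0$. Column $a$ of $\kappa$ has sum zero, so
$\kappa_{ca}\neq0$ for some $c\notin\{a,b\}$, and then $\kappa_{cb}\neq0$ by
\eqref{triangle}. For $v\notin\{a,b,c\}$, three applications of
\eqref{triangle} give $\kappa_{va}=-\kappa_{vb}=\kappa_{vc}=-\kappa_{va}$, so
these entries vanish. Hence the nonzero entries of $\kappa$ are the edges of
disjoint triangles on $X$, and each nonzero column has exactly two nonzero
entries, of opposite signs. It follows that distinct rows $\kappa_u,\kappa_v$
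of $\kappa$ have a negative inner product if $u,v$ lie in the same triangle,
and are orthogonal otherwise.

Choose distinct $u,v\notin\{a,b,c\}$ and an $(e-2)$-set $W$ avoiding
$a,b,u,v$. Since $H(x)=\|\sum_{w\in x}\kappa_w\|^2$ is constant, we get
\begin{align*}
0&=H(W+a+b)-H(W+a+u)-H(W+v+b)+H(W+v+u)\\
&=2\langle\kappa_a-\kappa_v,\kappa_b-\kappa_u\rangle
=2\langle\kappa_a,\kappa_b\rangle+2\langle\kappa_u,\kappa_v\rangle<0,
\end{align*}
a contradiction. Therefore $\kappa=0$, and $S$ is balanced. \qed

\subsection{Proof of Proposition \ref{types} \ref{types2}}

Let $x\to y$ be an arc, and let $K$ be a row clique containing it. By part
\ref{types1}, each vertex of $K$ has equally many in-neighbours and
out-neighbours in $K$, hence at least $(|K|-1)/2$ of each. If $(y,x)$ is not
an arc, then the out-neighbours of $y$ and the in-neighbours of $x$ in $K$
all lie in $K\setminus\{x,y\}$, so these two sets meet. Thus
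$\partial(y,x)\leq2$. Since $S\neq0$, we obtain $T=\{3\}$ or $T=\{2,3\}$.
The next lemma applies in both cases.

\begin{lemma}\label{two}
Let $x,z$ be vertices at distance two in $\Sigma$. Then $(SM)(x,z)=0$ if and
only if $(x,z)\in\Gamma_{2,2}\cup\Gamma_{3,3}$. If this holds and an
undirected edge joins $x$ to a neighbour of $z$, then $(x,z)\in\Gamma_{2,2}$.
\end{lemma}
\begin{proof}
The matrix $SM$ is skew-symmetric, so it vanishes on symmetric relations.
Conversely, suppose $(SM)(x,z)=0$. Since $SM=MS$, the numbers
$S(x,y)+S(y,z)$ have sum zero as $y$ runs over the common neighbours of $x$
and $z$. If there were a path of length two between $x$ and $z$ in one
direction only, these numbers would be all nonnegative or all nonpositive,
and not all zero. So such paths exist in both directions or in neither.

In the first case $(x,z)\in\Gamma_{2,2}$. In the second case
$\{S(x,y),S(y,z)\}=\{1,-1\}$ for every common neighbour $y$. Then neither
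edge is undirected, and $T\subseteq\{2,3\}$ gives $(x,z)\in\Gamma_{3,3}$.
\end{proof}

Assume for a contradiction that $T=\{2,3\}$, and let $U=A_{1,1}$. The zeros
in the array of $S$ at $x$ correspond to the undirected edges at $x$. Every
such array has both zero and nonzero entries. The symmetric matrices in $\cE$
are spanned by $U$ and $M$, so Lemma \ref{sharp} gives
\[
U^\sharp=\lambda U+\mu M
\]
for some real numbers $\lambda$ and $\mu$.

\textbf{Case 1.} $\lambda=0$.

In each array of $U$, all rows have the same sum, and so do all columns.
Hence $U-\frac{k_{1,1}}{ef}M$ is symmetric, balanced and nonzero. By Lemma
\ref{parallel}, $J(n-2,e-1)$ has the eigenvalue $(e-2)(f-2)-3$. This is
$\theta_1-2$ in the notation of Theorem \ref{spectrum}, so $e\geq3$ and
$n-4=\theta_1-\theta_2\leq2$. Thus $\Sigma=J(6,3)$. Every line of an array of
$S$ has three entries, sum zero, and $k_{1,1}/3<3$ zeros. So it has exactly
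one zero.

Let $y,y'$ be two zeros at a vertex $x$. They are not collinear, so there is
an octahedron with opposite pairs $\{x,x'\}$, $\{y,y'\}$ and $\{z,z'\}$.
Since $(y,y')\in\Gamma_{2,2}$, the block $C(y,y')$ of $S$ at $y$ has sum
zero. It contains the zero $x$, and therefore a second zero, which can only
be $x'$. The same holds at $y'$. So $x,y,x',y'$ form a $4$-cycle of
undirected edges. As no line has two zeros, none of these four vertices is
joined to $z$ by an undirected edge. But in a $3\times3$ array with one zero
in each line, every block contains a zero. This is a contradiction.

\textbf{Case 2.} $\lambda\neq0$.

Each array of $U$ now has entries of the form $\rho_a+\gamma_b$. It takes
only two values, so $\rho$ or $\gamma$ is constant. Hence the zeros in each
array of $S$ fill up one or more parallel lines, which we call \emph{zero
lines}. The other lines parallel to them contain no zero. They contain $1$
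and $-1$ equally often, and so have even length.

Suppose first that $\Sigma\neq\bar J(8,4)$. A zero line and a parallel
nonzero line contain a block with entries $0,0,1,-1$, while two zero lines
would contain a block of four zeros. By Lemma \ref{two}, both blocks would
belong to pairs in $\Gamma_{2,2}$. As $UM$ is constant on $\Gamma_{2,2}$,
there is exactly one zero line at each vertex. The lines crossing it have one
zero and sum zero, so their length is odd. Hence $e$ and $f$ have different
parities, $\Sigma=J(n,e)$, and the zero lines are all rows or all columns.
The undirected edges therefore form disjoint cliques, all of the same kind.

Take an octahedron with a face in one of these cliques. Every other face of
that kind meets this face, and so contains no undirected edge. Thus the three
edges of this face are the only undirected edges of the octahedron. If $x$ is
on the face and $z$ is opposite to $x$, then $(UM)(x,z)=2$ and $(UM)(z,x)=0$.
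This is impossible, because $UM$ is symmetric.

Finally let $\Sigma=\bar J(8,4)$. The crossing lines have sum zero, so there
are exactly two zero lines. Up to transposition and reordering, every array
of $S$ has the rows $0,0,v,-v$, where $v=(1,1,-1,-1)$. The $18$ vertices at
distance two from a given vertex correspond to the $18$ complementary pairs
of blocks. Each pair contains a zero, and $6+4+4$ pairs have sum zero. So
$k_{2,2}=14$ by Lemma \ref{two}. On the other hand, $8\cdot3=24$ paths
consisting of two undirected edges lead from the given vertex to vertices at
distance two. Hence $24=14\,p^{(2,2)}_{(1,1),(1,1)}$, which is absurd.

Both cases are impossible, so $T=\{3\}$. \qed

\section{One type of arcs}

In this section we use the parallel edges to determine $e$.

\begin{prop}\label{e=2}
We have $e=2$, and hence $\Sigma=J(n,2)$.
\end{prop}
\begin{proof}
Suppose $e\geq3$. By Proposition \ref{types}, $S$ is balanced and takes the
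values $\pm1$ on all edges. Let $a,b\in X$ be distinct. By Lemma
\ref{parallel}, the function $Y\mapsto S(Y+a,Y+b)$ is an eigenvector of
$J(n-2,e-1)$ for $(e-2)(f-2)-1=\theta_1$. So there is a function $\tau_{ab}$
on $X\setminus\{a,b\}$, with sum zero, such that
\[
S(Y+a,Y+b)=\sum_{u\in Y}\tau_{ab}(u).
\]

Exchanging one point of $Y$ shows that any two values of $\tau_{ab}$ differ
by $0$ or $\pm2$. As $\tau_{ab}$ is nonzero and has sum zero, it takes
exactly two values. If each were taken at least twice, then exchanging two
points of a suitable $Y$ would change $S(Y+a,Y+b)$ by $4$; here we use
$e-1\geq2$ and $f-1\geq2$. So one value is taken at a single point $c(a,b)$,
which is unique because $n-2\geq4$. Therefore
\[
\tau_{ab}(u)=2s_{ab}\Bigl(\delta_{u,c(a,b)}-\frac1{n-2}\Bigr)
\]
with $s_{ab}=\pm1$, where $\delta$ is the Kronecker symbol. From
$\tau_{ba}=-\tau_{ab}$ we get $s_{ba}=-s_{ab}$.

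Fix distinct $b,u\in X$. Since $S$ is balanced,
$\sum_{a\notin Y+b}S(Y+a,Y+b)=0$ for every $(e-1)$-set $Y$ with $b\notin Y$.
Summing over those $Y$ that contain $u$ and applying \eqref{coef}, we obtain
$\sum_{a\notin\{b,u\}}\tau_{ab}(u)=0$. Hence $n-2$ divides
$\sum_{a\notin\{b,u\}}s_{ab}$, that is,
\[
s_{ub}\equiv\sum_{a\neq b}s_{ab}\pmod{n-2}.
\]
As $n-2>2$, the sign $s_{ub}$ depends only on $b$; call it $s_b$. Then
$s_a=-s_b$ for all distinct $a,b\in X$, which cannot hold for three points.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{e=2}, only the graphs $J(n,2)$ remain. We write $ab$ for
the vertex $\{a,b\}$.

\begin{lemma}\label{n=4}
We have $n=4$.
\end{lemma}
\begin{proof}
Suppose $n>4$. By Proposition \ref{types}, $T=\{3\}$ and $S$ is balanced. In
particular, every column clique $\{ab,ac,bc\}$ is a directed triangle. Each
block consists of two whole columns, so it has sum zero. Together with
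$S^\sharp=0$, this gives
\begin{equation}\label{SM}
SM=-2S.
\end{equation}
By Lemma \ref{two}, every pair at distance two in $\Sigma$ lies in
$\Gamma_{2,2}\cup\Gamma_{3,3}$. So the only skew-symmetric matrices in $\cA$
are the multiples of $S$.

We compute $S^2$. On $\Gamma_{3,3}$ it equals $-4$. The two vertices of a
pair in $\Gamma_{2,2}$ are joined by $p$ paths of length two in each
direction, where $p\in\{1,2\}$ does not depend on the pair, and there $S^2$
equals $2p-(4-2p)$. Suppose $p=2$, and take $(ab,cd)\in\Gamma_{2,2}$. Then
each common neighbour lies on one of these paths. After interchanging $a$ and
$b$ if necessary, we have $ab\to ac\to bc\to ab$. It follows that
$ac\to cd\to bc$, and hence $bc\to bd\to cd$. The path $ac\to bc\to bd$ shows
that $(ac,bd)\in\Gamma_{2,2}$, while $ac\to cd\leftarrow bd$ contradicts
$p=2$. Thus $S^2$ vanishes on $\Gamma_{2,2}$.

Let $k=2(n-2)$ be the valency of $\Sigma$, and let $N=A_{3,3}$. As $S^2$ is
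symmetric, we have $S^2=-kI+\alpha M-4N$ for some $\alpha$. The diagonal of
$S^2M=-2S^2$ gives $\alpha=2$, so
\begin{equation}\label{S2}
S^2=-kI+2M-4N.
\end{equation}
Taking row sums, we find $k_{3,3}=k/4$.

The eigenvalues of $M$ are $k$, $n-4$ and $-2$, and its eigenspaces are
invariant under $\cA$. On the first two eigenspaces, $S$ vanishes by
\eqref{SM}, so $N$ is scalar by \eqref{S2}. On the third,
$S^2=-(k+4)I-4N$. The eigenvalues of $N$ are at least $-k_{3,3}=-k/4$, so $S$
is invertible on this eigenspace. Now $NS$ is skew-symmetric, hence a
multiple of $S$, and so $N$ is scalar on the third eigenspace too.

Therefore $N$ is a polynomial in $M$. Since $J(n,2)$ is strongly regular, $N$
is constant on the pairs at distance two. This gives
$\binom{n-2}2=k_{3,3}=(n-2)/2$, and so $n=4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both Cayley digraphs have the octahedron $J(4,2)$ as their underlying graph,
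with $g$ opposite to $g+3$. This proves sufficiency. We check that both
digraphs do occur. In $\Cay(\mathbb{Z}_6,\{1,2\})$, the two-way distances
from $0$ to $1,\dots,5$ are $(1,3)$, $(1,2)$, $(2,2)$, $(2,1)$, $(3,1)$, so
the relations are those of the group $\mathbb{Z}_6$. In
$\Cay(\mathbb{Z}_6,\{1,4\})$, the relations are given by the difference sets
$\{0\}$, $\{3\}$, $\{1,4\}$, $\{2,5\}$, whose sums span a subalgebra of the
group algebra. In each case we obtain a commutative non-symmetric scheme.

For necessity, Proposition \ref{e=2} and Lemma \ref{n=4} show that $\Sigma$
is the octahedron. Let $x'$ denote the vertex opposite to $x$. The
permutation matrix $Z$ of $x\mapsto x'$ lies in $\cA$, because $I+M+Z$ is the
all-ones matrix. So $Z$ commutes with $A$, and $x\to y$ implies $x'\to y'$.
Let $P\in\cA$ be the adjacency matrix of the arcs that do not belong to
undirected edges. Its row sum is $1$ or $2$.

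\textbf{Case 1.} The row sum of $P$ is $1$.

Then $P$ is the matrix of a permutation $\pi$ that commutes with
$x\mapsto x'$. It fixes none of the three opposite pairs, so it permutes them
cyclically. Hence the two undirected edges at $x$ lead to $\pi(x)'$ and
$\pi^{-1}(x)'$. The matrix $PZ\in\cA$ equals $1$ on the first of these edges
and $0$ on the second, although both lie in $\Gamma_{1,1}$. So this case does
not occur.

\textbf{Case 2.} The row sum of $P$ is $2$.

Now there are no undirected edges, and all in-degrees and out-degrees equal
$2$. The four arcs between two opposite pairs either all point the same way,
or form a directed cycle $x\to y\to x'\to y'\to x$. If the former happens
once, the degrees force the three pairs to be cyclically ordered, with all
arcs going from each pair to the next. Then
$\Gamma\cong\Cay(\mathbb{Z}_6,\{1,4\})$.

Otherwise choose $x\to y\to z$ in three different pairs. Either
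$x\to y\to z\to x$ or $x\to z\to y'\to x$ is a directed triangle. Label its
vertices $0,2,4$ in order, and label the vertex opposite to $g$ by $g+3$.
Then $g\to g+2$ for every $g\in\mathbb{Z}_6$, and the directed $4$-cycles
give $g+2\to g+3$. Thus $\Gamma\cong\Cay(\mathbb{Z}_6,\{1,2\})$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BI84}
E.~Bannai and T.~Ito, \emph{Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BCN89}
A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, \emph{Distance-Regular Graphs},
Springer-Verlag, Berlin, 1989.

\bibitem{F26}
Y.~Filmus, Boolean degree one functions on the Grassmann scheme,
arXiv:2606.23465.

\bibitem{FI19}
Y.~Filmus and F.~Ihringer, Boolean degree 1 functions on some classical
association schemes, \emph{J. Combin. Theory Ser. A} 162 (2019), 241--270.

\bibitem{LYW25}
S.~Li, Y.~Yang and K.~Wang, Semicomplete multipartite weakly distance-regular
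digraphs, arXiv:2501.10921.

\bibitem{M92}
A.~D.~Meyerowitz, Cycle-balanced partitions in distance-regular graphs,
\emph{J. Combin. Inform. System Sci.} 17 (1992), 39--42.

\bibitem{WS03}
K.~Wang and H.~Suzuki, Weakly distance-regular digraphs,
\emph{Discrete Math.} 264 (2003), 225--236.

\bibitem{YZW23}
Y.~Yang, Q.~Zeng and K.~Wang, Weakly distance-regular digraphs whose
underlying graphs are distance-regular, I, arXiv:2305.00276.

\bibitem{ZYW24}
Q.~Zeng, Y.~Yang and K.~Wang, Weakly distance-regular digraphs whose
underlying graphs are distance-regular, II, arXiv:2408.02931.

\end{thebibliography}

\end{document}
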